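\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[2]{\smallskip\textbf{Step #1.} \emph{#2}}
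\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Regularity of Leray--Hopf solutions by a linear argument]{Regularity of Leray--Hopf solutions to the 2D inhomogeneous Navier--Stokes system by a linear argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crin-Barat, De Nitti, \v{S}kondri\'c, and Violini proved that four properties of a Leray--Hopf solution of the 2D inhomogeneous Navier--Stokes system are equivalent: regularity for positive times, the strong energy inequality, three time-weighted bounds, and the existence of a BMO pressure. We give a short direct proof that every Leray--Hopf solution has all four. One regularity result for a linear equation is applied first to the velocity and then to the divergence-free part of its material derivative. No existence or uniqueness theorem for the nonlinear system is used.
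\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier work}

The density $\rho$, velocity $u$, and pressure $P$ of a planar incompressible fluid with viscosity $\nu>0$ obey
\begin{equation}\label{eq:ns}
\begin{cases}
\pt(\rho u)+\dive(\rho u\otimes u)-\nu\Delta u+\nabla P=0,\\
\pt\rho+\dive(\rho u)=0,\\
\dive u=0
\end{cases}
\qquad\text{in }(0,\infty)\times\R^2.
\end{equation}
The initial data $(\rho_0,u_0)$ will always satisfy
\begin{equation}\label{eq:data}
0<c_0\le\rho_0\le C_0<\infty\quad\text{a.e.},\qquad u_0\in L^2_\sigma(\R^2).
\end{equation}
The existence of Leray--Hopf solutions for such data is classical (see \cite{Lio96}). Their regularity is harder to obtain than for constant density. Since $\rho$ is only bounded, the equation gives no obvious control of $\pt u$ or $P$, and so it cannot be tested directly with $u$, let alone with $\pt u$. Two ways around this obstacle have been developed.
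\begin{itemize}[leftmargin=1.5em]
\item Crin-Barat, De Nitti, \v{S}kondri\'c, and Violini \cite[Theorem 1.1]{CDSV24} showed that the four properties in Theorem~\ref{thm:main} below are equivalent. The strong energy inequality lets them restart the solution at a positive time. The weak-strong uniqueness theorem of \cite{CSV24} then identifies it with the solutions built by Paicu, Zhang, and Zhang \cite{PZZ13} and by Danchin \cite{Dan25}, whose estimates it inherits. The condition on the pressure is treated through commutator estimates and a local energy balance.
\item \v{S}kondri\'c \cite{Sko25} later proved that Leray--Hopf solutions are unique, and hence regular for positive times. He constructs a solution as a limit of more regular ones and compares it with an arbitrary one by relative energy. This rests on a $W^{-1,4}$ stability estimate for the density along a flow that need not be Lipschitz up to $t=0$, which develops ideas of Hao, Shao, Wei, and Zhang \cite{HSWZ24}. Wang \cite{Wan26} follows a similar scheme in bounded domains.
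\end{itemize}
In both approaches, the estimates are proved for smooth solutions, passed to a limit, and transferred to the given solution by a nonlinear uniqueness theorem. Here we prove them on the given solution itself.

\subsection{Main result}

The terminology is that of \cite{CDSV24} and is recalled in Section~\ref{sec:notions}.

\begin{theorem}\label{thm:main}
Every Leray--Hopf solution $(\rho,u)$ of \eqref{eq:ns} with data \eqref{eq:data} has the following properties, which are therefore equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:imm} it is immediately strong;
\item\label{it:sei} it satisfies the strong energy inequality;
\item\label{it:A} $A^0_1(u),\,A^0_2(u),\,A^0_3(u)\le C$, with $C=C(\nu,\norm{u_0}_{L^2(\R^2)},c_0,C_0)$;
\item\label{it:P} it has an associated pressure $P$ such that, for every $\eps>0$,
\[
P\in L^2_\loc((\eps,\infty);\bmo(\R^2))\cap L^2_\loc((\eps,\infty)\times\R^2).
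\]
\end{enumerate}
\end{theorem}

\begin{remark}[What is new]
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{CDSV24}. The unconditional statement is already known, since it follows from \cite{CDSV24} and \cite{Sko25} together. Our contribution is the proof. Apart from textbook analysis, its only outside input is the DiPerna--Lions theorem, used once to see that $c_0\le\rho\le C_0$. Unlike \cite{Sko25}, we do not address uniqueness or stability.
\end{remark}

\subsection{Strategy of proof of Theorem~\ref{thm:main}}

We regard $\rho$ and $u$ as given coefficients and study the linear equation
\begin{equation}\label{eq:linear}
\rho(\pt w+u\cdot\nabla w)-\nu\Delta w+\nabla\pi=f,\qquad\dive w=0.
\end{equation}
Its $H^1$ estimate needs only $c_0\le\rho\le C_0$ and $u\in L^4((0,\infty)\times\R^2)$. The method of continuity therefore gives strong solutions of \eqref{eq:linear} and of its backward adjoint, without smoothing the coefficients. By duality, a distributional solution that is merely square integrable in space and time agrees with a strong one. This is Proposition~\ref{prop:linear}.

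Applied to $w=u$, the proposition yields \ref{it:imm}, \ref{it:sei}, \ref{it:P}, and the bound on $A^0_1$. In particular, $\dot u=\pt u+u\cdot\nabla u$ is square integrable for positive times. This is all the regularity needed to apply the proposition to the divergence-free part of $\dot u$, which solves \eqref{eq:linear} with an explicit source. The source lies in a weighted $L^{4/3}$ space, which gives $A^0_2$. That bound places it in a weighted $L^2$ space, which gives $A^0_3$.

The ingredients have clear precedents. For constant density, freezing the drift and arguing by duality is a known device: see Lions and Masmoudi \cite{LM01}, L\'evy \cite{Lev16}, and especially Galdi \cite{Gal19}. See also \cite{Li26} for the Vlasov--Navier--Stokes system. Time-weighted estimates for $\dot u$ go back to Hoff \cite{Hof95}, and weighted functionals for \eqref{eq:ns} appear in \cite{PZZ13}. The closest computations are those of Danchin \cite{Dan25}, who studies \eqref{eq:linear} and its adjoint for smooth coefficients and derives the three bounds in \ref{it:A} as a priori estimates. The choice of weights and the principle of differentiating only along the flow are taken from these works.

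\subsection{Outline of the paper}

Section~\ref{sec:notions} contains the definitions and Section~\ref{sec:linear} the linear theory. Properties \ref{it:imm}, \ref{it:sei}, and \ref{it:P} are proved in Section~\ref{sec:first}, and \ref{it:A} in Section~\ref{sec:decay}. Two routine facts are checked in Appendices~\ref{app:density} and~\ref{app:potential}.

\subsection{Notations}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$ at a fixed time, and $\norm{\cdot}_{L^p}$ for the \emph{space-time} norm. The time interval is $(0,\infty)$ unless another one has been fixed. The space $L^p_+$ consists of the functions that lie in $L^p((\eps,T)\times\R^2)$ whenever $0<\eps<T<\infty$. The subscript $\sigma$ means divergence-free, and repeated indices are summed. Constants $C$, and those implicit in $\lesssim$, depend only on $\nu$, $c_0$, $C_0$, and $\norm{u_0}_2$.

Let $\QQ=\nabla\Delta^{-1}\dive$ and $\PP=\mathrm{Id}-\QQ$ be the Helmholtz projections. These operators and $\nabla^2\Delta^{-1}$ are bounded on $L^p(\R^2)$ for $1<p<\infty$ (see \cite{Ste70}). We also use the inequalities of Ladyzhenskaya and Agmon,
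\[
\norm{g}_4^2\lesssim\norm{g}_2\norm{\nabla g}_2,\qquad
\norm{g}_\infty^2\lesssim\norm{g}_2\norm{\nabla^2g}_2 .
\]
On any time interval, the first one implies
\begin{equation}\label{eq:E}
\norm{g}_{L^4}\lesssim\norm{g}_E,\qquad\text{where}\quad
\norm{g}_E^2\coloneqq\esssup_t\norm{g(t)}_2^2+\norm{\nabla g}_{L^2}^2 .
\end{equation}

\section{Notions of solutions}\label{sec:notions}

\subsection{Leray--Hopf solutions}

\begin{definition}[Leray--Hopf solution]
A pair $(\rho,u)$ with
\[
0\le\rho\in L^\infty,\quad\sqrt\rho\,u\in L^\infty((0,\infty);L^2(\R^2)),\quad
u\in L^2_\loc([0,\infty)\times\R^2),\quad\nabla u\in L^2
\]
is a \emph{Leray--Hopf solution} if two conditions hold. First, it solves \eqref{eq:ns} with data $(\rho_0,u_0)$ in the sense of distributions, the momentum equation being tested only with fields in $C^\infty_{c,\sigma}([0,\infty)\times\R^2)$. Second, for $s=0$ and all $t>0$,
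\begin{equation}\label{eq:ei}
\frac12\int_{\R^2}\rho(t)|u(t)|^2\dd x+\nu\int_s^t\norm{\nabla u}_2^2\dd\tau
\le\frac12\int_{\R^2}\rho(s)|u(s)|^2\dd x .
\end{equation}
The \emph{strong energy inequality} asks that \eqref{eq:ei} hold for all $s<t$ in a subset of $(0,\infty)$ of full measure. An \emph{associated pressure} is a function $P\in L^1_\loc((0,\infty)\times\R^2)$ for which the first equation of \eqref{eq:ns} holds in $\mathcal D'((0,\infty)\times\R^2)$.
\end{definition}

From now on, a Leray--Hopf solution is fixed. Its density keeps the initial bounds (Lemma~\ref{lem:density}), so \eqref{eq:ei} with $s=0$ and \eqref{eq:E} give
\begin{equation}\label{eq:level0}
c_0\le\rho\le C_0\quad\text{a.e.},\qquad\norm{u}_E+\norm{u}_{L^4}\le C .
\end{equation}
The \emph{material derivative} of $g\in L^{4/3}_\loc$ is the distribution
\[
\dot g=Dg\coloneqq\pt g+\partial_j(u_jg).
\]
It equals $\pt g+u\cdot\nabla g$ when $\nabla g\in L^{4/3}_\loc$. Since $\rho\in L^\infty$ and $\rho u\in L^4$, the mass equation extends by density to compactly supported test functions of class $W^{1,4/3}$ in $(t,x)$. Testing it with $g\varphi$, where $\varphi\in C_c^\infty$, we get the product rule
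\begin{equation}\label{eq:product}
D(\rho g)=\rho\dot g\qquad\text{whenever }g,\ \pt g,\ \nabla g\in L^{4/3}_\loc .
\end{equation}

\subsection{Immediately strong solutions}

\begin{definition}[Immediately strong solution]
A Leray--Hopf solution is \emph{immediately strong} if $\pt u$ and $\nabla^2u$ belong to $L^2((\eps,\infty)\times\R^2)$ for each $\eps>0$.
\end{definition}

The functionals in \ref{it:A} are
\begin{align*}
A^0_1(u)&\coloneqq\esssup_{t>0}\,t\norm{\nabla u}_2^2
+\int_0^\infty t\bigl(\norm{\pt u}_2^2+\norm{\nabla^2u}_2^2+\norm{\nabla P}_2^2\bigr)\dd t,\\
A^0_2(u)&\coloneqq\esssup_{t>0}\,t^2\bigl(\norm{\pt u}_2^2+\norm{\nabla^2u}_2^2+\norm{\nabla P}_2^2\bigr)
+\int_0^\infty t^2\norm{\nabla\pt u}_2^2\dd t,\\
A^0_3(u)&\coloneqq\esssup_{t>0}\,t^3\norm{\nabla\dot u}_2^2
+\int_0^\infty t^3\bigl(\norm{\nabla^2\dot u}_2^2+\norm{\nabla\dot P}_2^2+\norm{\ddot u}_2^2\bigr)\dd t .
\end{align*}
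Two associated pressures differ by a function of time, so the choice of $P$ does not matter.

\section{The momentum equation with frozen coefficients}\label{sec:linear}

\subsection{Strong solutions}

For a bounded interval $I\subset(0,\infty)$, set
\[
X(I)\coloneqq H^1(I;L^2_\sigma(\R^2))\cap L^2(I;H^2(\R^2)),\qquad Y(I)\coloneqq L^2(I;L^2_\sigma(\R^2)).
\]
Recall that $X(I)\hookrightarrow C(\bar I;H^1)$ and that $\ddt\norm{\nabla v}_2^2=-2\int\pt v\cdot\Delta v\dd x$ for $v\in X(I)$. By \eqref{eq:E}, the norm of $X(I)$ controls $\norm{v}_{L^4}$ and $\norm{\nabla v}_{L^4}$. When $I=(0,T)$, we write $Y=Y(I)$, and we denote by $X_0$ and $X^T$ the subspaces of $X(I)$ defined by $v(0)=0$ and by $v(T)=0$.

\begin{lemma}\label{lem:strong}
Let $a$ be measurable with $c_0\le a\le C_0$, and let $b\in L^4(I\times\R^2;\R^2)$. Consider the bounded operator
\[
L_{a,b}\colon X(I)\to Y(I),\qquad L_{a,b}v\coloneqq\PP(a\,\pt v+b\cdot\nabla v)-\nu\Delta v .
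\]
There is $\kappa=\kappa(\nu,c_0,C_0)>0$ such that, for all $v\in X(I)$ and a.e.\ $t\in I$,
\begin{equation}\label{eq:H1}
\ddt\norm{\nabla v}_2^2+\kappa\bigl(\norm{\pt v}_2^2+\norm{\nabla^2v}_2^2\bigr)
\le C\norm{b}_4^4\norm{\nabla v}_2^2+C\norm{L_{a,b}v}_2^2 .
\end{equation}
If $I=(0,T)$, then $L_{a,b}$ maps $X_0$ onto $Y$.
\end{lemma}

\begin{proof}
Put $g\coloneqq\PP(a\,\pt v)-\nu\Delta v$. Pairing $g$ with $\pt v$, and then solving for $\Delta v$, we find
\[
\nu\ddt\norm{\nabla v}_2^2+c_0\norm{\pt v}_2^2\le c_0^{-1}\norm{g}_2^2,\qquad
\nu\norm{\nabla^2v}_2\le\norm{g}_2+C_0\norm{\pt v}_2 .
\]
Hence the left-hand side of \eqref{eq:H1}, with $2\kappa$ in place of $\kappa$, is at most $C\norm{g}_2^2$ if $\kappa$ is small. Moreover,
\[
\norm{g}_2^2\lesssim\norm{L_{a,b}v}_2^2+\norm{b\cdot\nabla v}_2^2
\lesssim\norm{L_{a,b}v}_2^2+\norm{b}_4^2\norm{\nabla v}_2\norm{\nabla^2v}_2 ,
\]
and Young's inequality gives \eqref{eq:H1}.

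For surjectivity, we use the method of continuity \cite[Theorem 5.2]{GT01}. It states that if $\Lambda_0,\Lambda_1$ are bounded operators between Banach spaces, and $\Lambda_\theta=(1-\theta)\Lambda_0+\theta\Lambda_1$ satisfies $\norm{v}\le M\norm{\Lambda_\theta v}$ for all $v$ and all $\theta\in[0,1]$, then $\Lambda_1$ is onto if and only if $\Lambda_0$ is. Take
\[
\Lambda_\theta=L_{(1-\theta)c_0+\theta a,\,\theta b}\colon X_0\to Y .
\]
The uniform bound follows from \eqref{eq:H1}, Gr\"onwall's lemma, and $\norm{v}_{L^2}\le T\norm{\pt v}_{L^2}$. The heat operator $\Lambda_0=c_0\pt-\nu\Delta$ is onto by Duhamel's formula and Plancherel's theorem.
\end{proof}

Now define
\[
Lv\coloneqq\PP(\rho\dot v)-\nu\Delta v,\qquad L^*\phi\coloneqq-\PP(\rho\dot\phi)-\nu\Delta\phi .
\]
Then $L=L_{\rho,\rho u}$, and $L^*$ takes the form $L_{a,b}$ after the change of variable $t\mapsto T-t$. Therefore
\begin{equation}\label{eq:onto}
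L\colon X_0\to Y\quad\text{and}\quad L^*\colon X^T\to Y\quad\text{are onto.}
\end{equation}

\begin{lemma}\label{lem:green}
Every $v\in X(I)$ satisfies
\begin{equation}\label{eq:energy}
\frac12\ddt\int\rho|v|^2\dd x+\nu\norm{\nabla v}_2^2=\int Lv\cdot v\dd x\qquad\text{in }\mathcal D'(I).
\end{equation}
If $I=(0,T)$, $v\in X_0$, and $Lv=\PP g$ with $g\in L^2$, then
\begin{equation}\label{eq:green}
\norm{v}_E^2\lesssim\iint|g||v|,\qquad\text{and}\qquad
\iint v\cdot L^*\phi=\iint g\cdot\phi\quad\text{for all }\phi\in X^T .
\end{equation}
\end{lemma}

\begin{proof}
For $v,\phi\in X(I)$, the rule \eqref{eq:product} applies to $v\cdot\phi$. The functions $v\cdot\phi$, $(v\cdot\phi)u$, and $D(v\cdot\phi)$ are integrable on $I\times\R^2$, so we may integrate in $x$:
\[
\ddt\int\rho\,v\cdot\phi\dd x=\int\rho\,(\dot v\cdot\phi+v\cdot\dot\phi)\dd x=\int(Lv\cdot\phi-v\cdot L^*\phi)\dd x .
\]
The first equality with $\phi=v$ gives \eqref{eq:energy}. Since $|\int\rho\,v\cdot\phi\dd x|\le C_0\norm{v}_2\norm{\phi}_2$, the absolutely continuous representative of $\int\rho\,v\cdot\phi\dd x$ vanishes at any endpoint where $v$ or $\phi$ does. Integration in time now gives both parts of \eqref{eq:green}.
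\end{proof}

\subsection{Regularity of very weak solutions}

\begin{definition}[Very weak solution]
Let $f\in L^2_+$ or $f\in L^{4/3}_+$. A divergence-free field $w\in L^2_+$ is a \emph{very weak solution with source $f$} if
\begin{equation}\label{eq:veryweak}
\iint w\cdot L^*\phi=\iint f\cdot\phi\qquad\text{for all }\phi\in C^\infty_{c,\sigma}((0,\infty)\times\R^2).
\end{equation}
Since $\PP w=w$, this says that $D(\rho w)-\nu\Delta w-f$ vanishes on divergence-free test fields.
\end{definition}

\begin{proposition}\label{prop:linear}
Let $w$ be a very weak solution with source $f$, and let $k\in\{1,3\}$. Each of the estimates
\begin{align}
\norm{t^{k/2}\nabla w}_E+\norm{t^{k/2}\pt w}_{L^2}+\norm{t^{k/2}\dot w}_{L^2}
&\lesssim\norm{t^{(k-1)/2}\nabla w}_{L^2}+\norm{t^{k/2}f}_{L^2},\label{eq:linA}\\
\norm{tw}_E&\lesssim\norm{t^{1/2}w}_{L^2}+\norm{tf}_{L^{4/3}}\label{eq:linB}
\end{align}
holds as soon as its right-hand side is finite. In the case of \eqref{eq:linA}, we also have $w\in X((\eps,T))$ for all $0<\eps<T<\infty$, and $Lw=\PP f$.
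\end{proposition}

\begin{proof}
Fix $0<\eps<T$ and put $\chi(t)\coloneqq(t-\eps)_+$.

\step{1}{Cutting off the initial time.}
Let $\phi\in X^T$ and $I=(\eps/2,T+1)$. The field $\chi\phi$, extended by zero for $t>T$, belongs to $X(I)$ and is a limit there of fields in $C^\infty_{c,\sigma}(I\times\R^2)$. To see this, mollify in time, restrict the spatial frequencies to a large annulus, write the result as $\nabla^\perp\psi$, and cut off $\psi$ in space. Both sides of \eqref{eq:veryweak} are continuous on $X(I)$, so $\chi\phi$ is an admissible test field. Since $L^*(\chi\phi)=\chi L^*\phi-\chi'\PP(\rho\phi)$, we obtain
\begin{equation}\label{eq:dual}
\iint\chi w\cdot L^*\phi=\iint(\chi f+\chi'\rho w)\cdot\phi\qquad\text{for all }\phi\in X^T,
\end{equation}
with integrals over $(0,T)\times\R^2$. Because $L^*$ is onto, \emph{$\chi w$ is the only element of $Y$ with these pairings}.

\step{2}{Proof of \eqref{eq:linA}.}
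By \eqref{eq:onto}, there is $v\in X_0$ with $Lv=\PP(\chi f+\chi'\rho w)$. Comparing \eqref{eq:green} with \eqref{eq:dual} gives $v=\chi w$. As $\eps$ and $T$ are arbitrary, $w$ belongs to every $X((\eps,T))$ and $Lw=\PP f$. We may therefore apply \eqref{eq:H1} to $w$. On $(\eps,T)$, the function $y\coloneqq\chi^k\norm{\nabla w}_2^2$ satisfies $y(\eps)=0$ and
\[
y'+\kappa\chi^k\bigl(\norm{\pt w}_2^2+\norm{\nabla^2w}_2^2\bigr)
\le C\norm{u}_4^4\,y+kt^{k-1}\norm{\nabla w}_2^2+Ct^k\norm{f}_2^2 .
\]
Apply Gr\"onwall's lemma, using $\norm{u}_{L^4}\le C$, and let $\eps\to0$ and $T\to\infty$. This bounds the first two terms of \eqref{eq:linA}. The third is then controlled by
\[
\norm{t^{k/2}u\cdot\nabla w}_{L^2}\le\norm{u}_{L^4}\norm{t^{k/2}\nabla w}_{L^4}\lesssim\norm{t^{k/2}\nabla w}_E .
\]

\step{3}{Proof of \eqref{eq:linB}.}
We work on $(0,T)$. Choose $f_n\in L^2\cap L^{4/3}$ with $f_n\to\chi f$ in $L^{4/3}$, and $v_n\in X_0$ with $Lv_n=\PP(f_n+\chi'\rho w)$. By \eqref{eq:green} and \eqref{eq:E},
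\[
\norm{v_n-v_m}_E\lesssim\norm{f_n-f_m}_{L^{4/3}} .
\]
Thus $v_n$ converges for the norm $\norm{\cdot}_E$, and hence in $Y$ and in $L^4$. By the identity in \eqref{eq:green}, the limit has the pairings \eqref{eq:dual}, so it is $\chi w$. Passing to the limit in the inequality in \eqref{eq:green}, we get
\[
\norm{\chi w}_E^2\lesssim\iint\bigl(\chi|f|+\chi'|w|\bigr)\chi|w|
\lesssim\norm{tf}_{L^{4/3}}\norm{\chi w}_E+\norm{t^{1/2}w}_{L^2}^2 .
\]
The left-hand side is finite, so Young's inequality applies. It remains to let $\eps\to0$ and $T\to\infty$.
\end{proof}

\section{Energy, pressure, and proof of (i), (ii), and (iv)}\label{sec:first}

\begin{proposition}[Properties \ref{it:imm}, \ref{it:sei}, \ref{it:P}]\label{prop:first}
The solution $(\rho,u)$ satisfies \ref{it:imm}, \ref{it:sei}, and \ref{it:P}, and $A^0_1(u)\le C$.
\end{proposition}

\begin{proof}
The momentum equation says that $u$ is a very weak solution with source $0$. We apply \eqref{eq:linA} with $k=1$; its right-hand side is bounded by \eqref{eq:level0}. Hence $u\in X((\eps,T))$ for all $0<\eps<T$, $Lu=0$, and, using also \eqref{eq:E},
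\begin{equation}\label{eq:level1}
\norm{t^{1/2}\nabla u}_E+\norm{t^{1/2}\nabla u}_{L^4}+\norm{t^{1/2}\pt u}_{L^2}+\norm{t^{1/2}\dot u}_{L^2}\le C .
\end{equation}
This contains \ref{it:imm}. By \eqref{eq:energy}, the function $\frac12\int\rho|u|^2\dd x+\nu\int_0^t\norm{\nabla u}_2^2\dd\tau$ is constant outside a null set of times. This is \ref{it:sei}, with equality.

With the potential operator $\Phi$ of Lemma~\ref{lem:potential}, set $P(t)\coloneqq-\Phi\bigl(\QQ(\rho\dot u)(t)\bigr)$. That lemma and \eqref{eq:level1} place $P$ in the spaces listed in \ref{it:P}. Since $Lu=0$, we have
\begin{equation}\label{eq:stokes}
\nu\Delta u=\PP(\rho\dot u),\qquad\nabla P=-\QQ(\rho\dot u),\qquad\text{so that}\qquad\rho\dot u-\nu\Delta u+\nabla P=0 .
\end{equation}
As $\rho\dot u=D(\rho u)$ by \eqref{eq:product}, $P$ is an associated pressure. Finally, $\norm{\nabla P}_2\le C_0\norm{\dot u}_2$ and \eqref{eq:level1} give $A^0_1(u)\le C$.
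\end{proof}

\section{Time-decay estimates and proof of (iii)}\label{sec:decay}

\subsection{The equation for the material derivative}

Since $\pt u$ is divergence-free, we can write
\[
\dot u=w+z,\qquad w\coloneqq\PP\dot u,\qquad z\coloneqq\QQ\dot u=\QQ(u\cdot\nabla u).
\]
The field $z$ is a gradient with $\dive z=\partial_iu_j\,\partial_ju_i$. Plancherel's theorem and \eqref{eq:level1} thus give
\begin{equation}\label{eq:z}
\norm{\nabla z}_2=\norm{\dive z}_2\le\norm{\nabla u}_4^2,\qquad
\norm{t\nabla z}_{L^2}\le\norm{t^{1/2}\nabla u}_{L^4}^2\le C .
\end{equation}
All remaining terms will be controlled by the two functions
\[
G\coloneqq|\pt u|+|\nabla^2u|+|\nabla P|,\qquad R\coloneqq|\nabla u|\,G+|u||\nabla z| .
\]
We know that $\norm{t^{1/2}G}_{L^2}\le C$. From \eqref{eq:stokes} and $\pt u=\dot u-u\cdot\nabla u$, we also have
\begin{equation}\label{eq:G}
\norm{G}_p\lesssim\norm{\dot u}_p+\norm{u\cdot\nabla u}_p\qquad\text{for }p\in\{2,4\}\text{ and a.e.\ }t.
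\end{equation}
H\"older's inequality, with \eqref{eq:level0}, \eqref{eq:level1}, and \eqref{eq:z}, gives
\begin{equation}\label{eq:R}
\norm{tR}_{L^{4/3}}\le\norm{t^{1/2}\nabla u}_{L^4}\norm{t^{1/2}G}_{L^2}+\norm{u}_{L^4}\norm{t\nabla z}_{L^2}\le C .
\end{equation}

\begin{lemma}\label{lem:dot}
There is a field $F$ with $|F|\lesssim R$ such that
\begin{equation}\label{eq:dot}
D(\rho\dot u)-\nu\Delta\dot u+\nabla\dot P=F\qquad\text{in }\mathcal D'((0,\infty)\times\R^2).
\end{equation}
Moreover, $w$ is a very weak solution with source $f\coloneqq F-\rho\dot z$, and for $p\in\{4/3,2\}$ and a.e.\ $t$,
\begin{equation}\label{eq:source}
\norm{\dot z}_p+\norm{f}_p\lesssim\norm{R}_p,\qquad\norm{\nabla^2z}_2\lesssim\norm{R}_2 .
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{Differentiating along the flow.}
If $g,\nabla g\in L^2_\loc$, then
\[
D\partial_ig=\partial_iDg-\partial_iu\cdot\nabla g .
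\]
For smooth $g$ this is Leibniz's rule, and the general case follows by mollifying $g$. Using it with $g=P$, and with $g=\partial_iu$ and $g=u$, we get
\[
D\nabla P=\nabla\dot P-\partial_jP\,\nabla u_j,\qquad
D\Delta u=\Delta\dot u-\Delta u\cdot\nabla u-2\,\partial_iu\cdot\nabla\partial_iu .
\]
Each term of the last equation in \eqref{eq:stokes} lies in $L^2_+$, so we may apply $D$ to it. The result is \eqref{eq:dot}, with
\[
F\coloneqq\partial_jP\,\nabla u_j-\nu\,\Delta u\cdot\nabla u-2\nu\,\partial_iu\cdot\nabla\partial_iu .
\]

\step{2}{Removing the gradient part.}
For smooth divergence-free fields $a$ and $b$, the fields $a\cdot\nabla b$ and $b\cdot\nabla a$ have the same divergence. Hence the spatial mollifications $u_\delta$ of $u$ satisfy
\[
\pt\QQ(u_\delta\cdot\nabla u_\delta)=\QQ(\pt u_\delta\cdot\nabla u_\delta+u_\delta\cdot\nabla\pt u_\delta)
=2\,\QQ(\pt u_\delta\cdot\nabla u_\delta).
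\]
Since $\pt u\in L^2_+$ and $u,\nabla u\in L^4_+$, we can let $\delta\to0$. We find $\pt z=2\,\QQ(\pt u\cdot\nabla u)\in L^{4/3}_+$, and so
\[
\dot z=2\,\QQ(\pt u\cdot\nabla u)+u\cdot\nabla z .
\]
This formula and $\norm{\nabla^2z}_2=\norm{\nabla(\partial_iu_j\,\partial_ju_i)}_2$ prove \eqref{eq:source}. In particular, $f\in L^{4/3}_+$ by \eqref{eq:R}. The rule \eqref{eq:product} applies to $z$, and $\Delta z=\nabla\dive z$. Thus \eqref{eq:dot} becomes
\[
D(\rho w)-\nu\Delta w+\nabla(\dot P-\nu\dive z)=F-\rho\dot z .
\]
Since $w\in L^2_+$ by \eqref{eq:level1}, it is a very weak solution with source $f$.
\end{proof}

\subsection{Conclusion}

Together with Proposition~\ref{prop:first}, the next result proves Theorem~\ref{thm:main}.

\begin{proposition}[Property \ref{it:A}]
We have $A^0_2(u)\le C$ and $A^0_3(u)\le C$.
\end{proposition}

\begin{proof}
\step{1}{The bound on $A^0_2$.}
We apply \eqref{eq:linB} to $w$. By \eqref{eq:source}, \eqref{eq:level1}, and \eqref{eq:R},
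\begin{equation}\label{eq:level2}
\norm{tw}_E\lesssim\norm{t^{1/2}\dot u}_{L^2}+\norm{tR}_{L^{4/3}}\le C .
\end{equation}
For a.e.\ $t$, the norm $\norm{G}_2$ is finite. By \eqref{eq:G}, $\norm{z}_2\le\norm{u\cdot\nabla u}_2$, and Agmon's inequality,
\[
\norm{G}_2+\norm{\dot u}_2\lesssim\norm{w}_2+\norm{u}_\infty\norm{\nabla u}_2
\lesssim\norm{w}_2+\norm{u}_2^{1/2}\norm{G}_2^{1/2}\norm{\nabla u}_2 .
\]
Young's inequality, followed by Agmon's once more, yields
\begin{equation}\label{eq:pointwise}
\norm{G}_2+\norm{\dot u}_2\lesssim\norm{w}_2+\norm{u}_2\norm{\nabla u}_2^2\lesssim t^{-1},\qquad
\norm{u}_\infty\lesssim t^{-1/2}.
\end{equation}
Combining \eqref{eq:pointwise}, \eqref{eq:level2}, and \eqref{eq:z}, we obtain $\norm{t\dot u}_E\le C$. Consequently,
\[
\norm{t\nabla\pt u}_{L^2}\le\norm{t\nabla\dot u}_{L^2}+\norm{t^{1/2}\nabla u}_{L^4}^2
+\norm{t^{1/2}u}_{L^\infty}\norm{t^{1/2}\nabla^2u}_{L^2}\le C .
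\]
With \eqref{eq:pointwise}, this gives $A^0_2(u)\le C$.

\step{2}{A better bound on the source.}
By \eqref{eq:G}, \eqref{eq:E}, and Step 1,
\[
\norm{tG}_{L^4}\lesssim\norm{t\dot u}_E+\norm{t^{1/2}u}_{L^\infty}\norm{t^{1/2}\nabla u}_{L^4}\le C .
\]
It follows that
\[
\norm{t^{3/2}R}_{L^2}\le\norm{t^{1/2}\nabla u}_{L^4}\norm{tG}_{L^4}+\norm{t^{1/2}u}_{L^\infty}\norm{t\nabla z}_{L^2}\le C .
\]

\step{3}{The bound on $A^0_3$.}
We apply \eqref{eq:linA} to $w$ with $k=3$. By \eqref{eq:source}, \eqref{eq:level2}, and Step 2,
\[
\norm{t^{3/2}\nabla w}_E+\norm{t^{3/2}\dot w}_{L^2}\lesssim\norm{t\nabla w}_{L^2}+\norm{t^{3/2}R}_{L^2}\le C .
\]
The left-hand side is also bounded with $z$ in place of $w$. Indeed, \eqref{eq:source} and Step 2 control $\nabla^2z$ and $\dot z$, while \eqref{eq:z}, \eqref{eq:level1}, and \eqref{eq:pointwise} give $\norm{\nabla z}_2\lesssim\norm{\nabla u}_2\norm{\nabla^2u}_2\lesssim t^{-3/2}$. Adding the two bounds, we get
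\[
\norm{t^{3/2}\nabla\dot u}_E+\norm{t^{3/2}\ddot u}_{L^2}\le C .
\]
Finally, \eqref{eq:product} now applies to $w$ as well as to $z$, so \eqref{eq:dot} reads $\nabla\dot P=F-\rho\ddot u+\nu\Delta\dot u$. Hence $\norm{t^{3/2}\nabla\dot P}_{L^2}\le C$, and $A^0_3(u)\le C$.
\end{proof}

\appendix

\section{Bounds on the density}\label{app:density}

The following fact is known (see \cite{CSV24}); we include its short derivation.

\begin{lemma}\label{lem:density}
A Leray--Hopf solution with data \eqref{eq:data} satisfies $c_0\le\rho\le C_0$ almost everywhere.
\end{lemma}

\begin{proof}
We use the theorem of DiPerna and Lions \cite[Section II]{DL89}. Let $u\in L^1((0,T);W^{1,1}_\loc)$ be divergence-free, with
\[
\frac{|u|}{1+|x|}\in L^1((0,T);L^1(\R^2))+L^1((0,T);L^\infty(\R^2)).
\]
Then bounded distributional solutions of $\pt\rho+\dive(\rho u)=0$ are determined by their initial data. Moreover, if $\rho$ is such a solution and $\beta\in C^1(\R)$, then $\beta(\rho)$ is the solution with datum $\beta(\rho_0)$.

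To check the growth condition, let $\eta$ be a mollifier supported in the unit ball $B_1$. Then
\[
\norm{u-\eta*u}_2\lesssim\norm{\nabla u}_2,\qquad
|\eta*u(t,x)|\lesssim\norm{u(t)}_{L^2(B_1)}+|x|\,\norm{\nabla u(t)}_2 ,
\]
which suffices because $L^2\subset L^1+L^\infty$. Now choose $\beta$ vanishing exactly on $[c_0,C_0]$. Since $\beta(\rho_0)=0$, we get $\beta(\rho)=0$.
\end{proof}

\section{Potentials and BMO}\label{app:potential}

\begin{lemma}\label{lem:potential}
There is a linear map $\Phi\colon\QQ L^2(\R^2)\to H^1_\loc(\R^2)$ with $\nabla\Phi(g)=g$. It is bounded into $\bmo(\R^2)$ and into $L^2(B)$ for every ball $B$.
\end{lemma}

\begin{proof}
A curl-free field $g\in L^2(\R^2)$ has exactly one potential $p\in H^1_\loc(\R^2)$ with $\int_{B_1}p\dd x=0$. Set $\Phi(g)\coloneqq p$. The bound in $L^2(B)$ is Poincar\'e's inequality on a ball containing $B\cup B_1$. If $B$ has radius $r$ and $p_B$ is the mean of $p$ over $B$, then Poincar\'e's inequality also gives
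\[
\frac1{|B|}\int_B|p-p_B|\dd x\le|B|^{-1/2}\norm{p-p_B}_{L^2(B)}\lesssim r\,|B|^{-1/2}\norm{g}_2\lesssim\norm{g}_2 .\qedhere
\]
\end{proof}

\end{document}
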